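\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{P}}

\begin{document}
\title{Optimal Auctions with Bounded Communication and Many Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A seller must allocate an item among $n$ bidders who can each send only a few bits. We answer three questions about this problem posed by Blumrosen, Nisan and Segal (2007). First, we determine the form of optimal simultaneous auctions for any number of bidders, any numbers of messages and any independent priors. A list of take-it-or-leave-it offers in which identical bidders take turns is optimal. When priors are unrestricted, every maximal order of offers is indispensable, and finding the best list is NP-hard. Second, with three or more identical bidders, dividing bits equally can multiply the welfare loss by an arbitrarily large factor. Third, guaranteeing a loss of at most $\varepsilon$ takes $\frac n2\log_2(1/\varepsilon)+O(n)$ bits when bidders speak simultaneously, and $\frac12\log_2(1/\varepsilon)+\Theta(n)$ bits when they speak in sequence. The known bound of a factor $n$ on the gain from interaction is therefore tight for every $n$.
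\end{abstract}

\section{Introduction}\label{sec_intro}
Many allocation decisions rest on very short messages. A router may read a bit or two of bidding information from each packet, and a base station may assign a channel after hearing a coarse report from each user. The designer of such a system must decide both what each participant reports and how the reports are ranked.

\cite{bns}, hereafter BNS, study this problem for a single item and $n$ bidders with $k$ messages each. They solve the cases $n=2$ and $k=2$. Their solution is a \emph{priority game}, in which the highest message wins and ties are broken in a fixed order. They close with several open questions, including the following three. What is the optimal auction for general $n$ and $k$? What can be gained by dividing bits unequally among bidders? How do simultaneous and sequential auctions compare at the same communication budget? Later work, reviewed below, covers identically distributed bidders in the first question and two bidders in the third.

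We answer the first question for arbitrary independent priors. An optimal auction runs down a list of take-it-or-leave-it offers. Within each class of identical bidders, the offers can be made in rotation and at falling prices, whoever else takes part (Theorem \ref{thm_rotation}). Without restrictions on the priors, nothing more can be said about the order of offers, because every maximal order is the only optimal one for some priors (Theorem \ref{thm_patterns}). Computing an optimal list is NP-hard for every fixed $k\ge2$, although it takes polynomial time for fixed $n$ (Theorem \ref{thm_complexity}).

The proof of the rotation result pools the cutoffs of identical bidders, sorts them and deals them out again. We show that this raises the class's best posterior mean in the increasing convex order. The change is therefore an improvement against every outside offer at once, and it can be applied to one class after another.

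Two extensions address the other questions. With three or more identical bidders, silencing one bidder and giving his bits to the others can reduce the loss by any prescribed factor (Theorem \ref{thm_bits}). In a sequential auction, the bits needed for accuracy are paid once, whereas a simultaneous auction pays for them $n$ times (Theorem \ref{thm_seq}). We determine the required number of bits in both formats up to an additive $O(n)$, with absolute constants. We do not identify the exactly optimal sequential auction.

\subsection{Related Literature}
The model is that of BNS. We use their observations that bidders may be assumed to report intervals, that the highest posterior mean should win, and that threshold payments provide incentives at no cost. They also prove a loss of order $1/k^2$ for simultaneous auctions, and they show that a sequential auction can be matched by a simultaneous one with at most $n$ times as many bits. \cite{bp} obtain asymmetric interval partitions in a related model of information design, \cite{sg} study sequences of take-it-or-leave-it offers, and \cite{ren} study quantizers for selecting the largest of several sources.

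The closest subsequent work is \cite{kos07,kos12}. It characterizes optimal simultaneous auctions for identically distributed bidders and gives necessary conditions for optimality under independent values. It also shows that a fixed total number of \emph{messages} should be spread evenly. We claim no novelty for Theorem \ref{thm_rotation} when there is only one class. Its content is that rotation remains optimal in the presence of arbitrary other bidders. Theorem \ref{thm_bits} shows that even division fails when the budget is counted in \emph{bits}, as in the question of BNS.

\cite{kos14} analyzes sequential questioning of two bidders. With more bidders, successive elimination appears in the bisection auction of \cite{ghmv}, in \cite{boyle} and in \cite{afp}. Our protocol also eliminates bidders. The difficulty is to obtain the optimal coefficient $1/2$ under a budget that must hold for every realization of the values. Finally, our hardness proof reduces from the ordering problem of \cite{asz}.

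\bigskip

Section \ref{sec_model} sets out the model, and Section \ref{sec_analysis} characterizes optimal simultaneous auctions. Sections \ref{sec_bits} and \ref{sec_seq} treat the division of bits and sequential communication. Section \ref{sec_conclusion} concludes. All proofs are completed in Appendix \ref{sec_proofs}.

\section{Baseline Model}\label{sec_model}
\subsection{Setup}
\paragraph{Primitives} A seller values an item at $v_0\in[0,1]$. Bidders $i=1,\dots,n$, where $n\ge2$, have quasilinear utilities and independent values $v_i\in[0,1]$ with arbitrary distributions $F_i$. Write $v_i=q_i(u_i)$, where $q_i$ is the quantile function of $F_i$ and the \emph{quantiles} $u_i$ are independent and uniform on $(0,1)$. Bidder $i$'s \emph{score} is $\phi_i(u_i)=q_i(u_i)-v_0$. Throughout, $\log$ has base two and $x_+=\max\{x,0\}$.

\paragraph{Mechanisms} Bidder $i$ sends one of $k_i$ messages, and all bidders speak simultaneously. A mechanism maps the messages to payments and to a winner, or leaves the item with the seller. The mechanism and the bidders may use independent randomization. \emph{Surplus} is the expected score of the winner, counted as zero when the seller keeps the item. Welfare is $v_0$ plus surplus, and the \emph{loss} is $\E\max\{v_0,\dots,v_n\}$ minus welfare.

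\paragraph{The seller's problem} A mechanism and a profile of strategies are \emph{optimal} if together they maximize surplus, given $k_1,\dots,k_n$. Like BNS, we impose no incentive constraint on this maximum. It will be attained in dominant strategies.

\subsection{Offer Lists}
\begin{defn}
An \emph{offer list} is a sequence $(i_1,x_1),\dots,(i_L,x_L)$ of bidders and \emph{cutoffs} $x_\ell\in[0,1]$. Offer $\ell$ is \emph{accepted} if $u_{i_\ell}>x_\ell$. The first accepted offer determines the winner, and the seller keeps the item if there is none. The list is \emph{feasible} if each bidder $i$ has at most $k_i-1$ offers with positive cutoffs.
\end{defn}

A feasible list is a simultaneous mechanism. Each bidder reports the first of his offers with a positive cutoff that he accepts, or reports that there is none.

A cutoff $x\in[0,1)$ is \emph{clean} for bidder $i$ if $x=0$, or if $\phi_i(u)<\phi_i(u')$ whenever $u<x<u'$. A list is clean if all its cutoffs are. Under a clean list, acceptance depends only on the bidder's value, up to a null set, so each offer is a price. The allocation is monotone in each value. Charging the winner the lowest price at which he would still have won makes truthful reporting dominant and ex post individually rational.

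\section{Analysis}\label{sec_analysis}
\subsection{Preview}
\begin{example}
Two bidders have uniform values and three messages each, and $v_0=0$. If bidder 1 cuts $[0,1]$ at $0.8$ and $0.2$ while bidder 2 cuts it at $0.6$ and $0.4$, the best allocation yields welfare $0.652$. Now deal the same four cutoffs alternately, so that bidder 1 receives $0.8$ and $0.4$ and bidder 2 receives $0.6$ and $0.2$. Welfare rises to $0.660$. We will see that the second arrangement remains at least as good when any other bidders join the auction.
\end{example}

\begin{example}\label{ex_nonperiodic}
Let $v_0=0$ and $k=3$. In units of $1/7$, three bidders have values that are uniform on $\{7,5,1\}$, $\{6,3,0\}$ and $\{4,2,0\}$. Offering the prices $7,6,\dots,1$ to bidders $1,2,1,3,2,3,1$ is feasible and loses nothing. Bidder 1 is approached twice before bidder 3 is approached once. Every efficient list must do the same, unless it spends additional offers.
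\end{example}

\subsection{Main Results}
A \emph{class} is a maximal set of bidders with the same distribution and the same number of messages. A class with members $1,\dots,m$ is served \emph{in rotation} if the offers addressed to it go to $1,2,\dots,m,1,2,\dots$ and have nonincreasing cutoffs. Offers to other bidders may come in between.

\begin{thm}\label{thm_rotation}
For all $n$, $(k_i)$, $(F_i)$ and $v_0$, there is an optimal mechanism that is a clean feasible offer list and serves every class in rotation.
\end{thm}

To describe the orders that can arise when bidders differ, we separate the order of the offers from their cutoffs.

\begin{defn}
A \emph{pattern} is a sequence $(i_1,\dots,i_L,d)$ with no two consecutive entries equal, where $i_\ell\in\{1,\dots,n\}$, $d\in\{0,1,\dots,n\}$, and each bidder $i$ occurs at most $k_i-1$ times among $i_1,\dots,i_L$. A list \emph{follows} the pattern if it makes offers to $i_1,\dots,i_L$ and gives the item to $d$ when all are refused; $d=0$ stands for the seller. A pattern is \emph{maximal} if it is not a proper subsequence of another pattern.
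\end{defn}

The next theorem shows that the maximal patterns suffice and that none can be omitted.

\begin{thm}\label{thm_patterns}
Fix $n$ and $(k_i)$.
\begin{enumerate}
\item[(i)] For all $v_0$ and $(F_i)$, some optimal list follows a maximal pattern.
\item[(ii)] For every maximal pattern, there are $v_0$ and finitely supported $(F_i)$ such that no list following any other pattern is optimal.
\end{enumerate}
\end{thm}

Unless $\mathrm{P}=\mathrm{NP}$, no efficient procedure selects the optimal list in general.

\begin{thm}\label{thm_complexity}
Suppose that the priors have finite supports and are given by rational numbers. Computing an optimal clean list is NP-hard when $k_i=k$ for all $i$, for every fixed $k\ge2$. For fixed $n$ and arbitrary $(k_i)$, it takes polynomial time.
\end{thm}

\begin{proof}
See Appendix \ref{sec_proof_baseline} for all three theorems.
\end{proof}

\subsection{Proof Sketch}
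Theorem \ref{thm_rotation} rests on three lemmas. They use only that the scores are bounded and nondecreasing.

\paragraph{Step one} Following BNS, we reduce the problem to a choice of intervals. Suppose that each bidder partitions $(0,1)$ into intervals of positive length, called \emph{cells}. Let $M_i$ be the mean of $\phi_i$ over the cell that contains $u_i$. The \emph{induced list} has one offer for each cell with a positive mean, and the cutoff is the cell's lower endpoint. Offers are ordered by decreasing mean, with a bidder's higher cell first in case of a tie. The surplus of this list is
\begin{equation}\label{eq_value}
\E\max\{0,M_1,\dots,M_n\},
\end{equation}
and no allocation based on these partitions does better.

\begin{lem}\label{lem_intervals}
An optimal mechanism exists. It can be taken to be the list induced by partitions with clean lower endpoints, in which bidder $i$ has at most $k_i$ cells.
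\end{lem}

\paragraph{Step two} We next compare lists addressed to $m$ bidders. The \emph{rotation} of such a list has the same cutoffs, sorted in nonincreasing order and dealt to bidders $1,\dots,m,1,\dots$ in turn.

\begin{lem}\label{lem_sort}
Let $\sigma$ be a list in which each bidder's own cutoffs decrease, let $\sigma'$ be its rotation, and let $\tau\in[0,1]$.
\begin{enumerate}
\item[(i)] The probability of a winner with quantile above $\tau$ is at least as large under $\sigma'$ as under $\sigma$.
\item[(ii)] If no bidder has two cutoffs below $\tau$ in $\sigma$, the probability of a winner with quantile at most $\tau$ is no larger under $\sigma'$ than under $\sigma$.
\end{enumerate}
\end{lem}

The proof looks only at each bidder's nearest cutoffs on the two sides of $\tau$, and it writes the probability of missing a high type in two ways. One expression shows that the cutoffs below $\tau$ should be sorted. The other shows the same for those above $\tau$. Rotation achieves both for every $\tau$.

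\paragraph{Step three} Finally, we allow for outside competition. Take partitions for $m$ bidders with a common score function. Pool the lower endpoints of their cells, sort them as $x_1\ge x_2\ge\cdots$, and put $x_\ell=1$ for $\ell\le0$. The \emph{staggered partitions} give the cell $(x_\ell,x_{\ell-m}]$ to bidder $\ell$ modulo $m$. No number occurs more than $m$ times in the pool, so all these cells have positive length. Zero occurs exactly $m$ times, so each bidder's cells cover $(0,1)$. Let $\widetilde M_i$ denote the new means.

\begin{lem}\label{lem_outside}
For every $w\in\mathbb R$,
\[
\E\Big(\max_{i\le m}\widetilde M_i-w\Big)_+\ \ge\ \E\Big(\max_{i\le m}M_i-w\Big)_+ .
\]
\end{lem}

Theorem \ref{thm_rotation} follows by taking $w$ to be the best alternative outside the class.

\subsection{Implications}
\paragraph{Priority games} With $k\ge2$ messages each and threshold strategies, a priority game repeats one permutation of the bidders $k-1$ times. The item then goes to the first bidder in that permutation or, in BNS's modified game, to the seller. For $n=2$ these are all the maximal patterns. For $n\ge3$ and $k\ge3$ there are many others, since one may concatenate different permutations as long as adjacent entries differ. By Theorem \ref{thm_patterns}, priority games are not optimal in general.

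\paragraph{Profit} Suppose that each $F_i$ has a continuous positive density on $[0,1]$. Let $\phi_i$ now be bidder $i$'s ironed virtual value minus $v_0$. \cite{myerson} shows that profit in any interim individually rational Bayesian equilibrium is at most $v_0$ plus the surplus for these scores. Equality holds if the lowest types earn zero and interim allocations are constant on ironed intervals. A clean cutoff never lies inside an ironed interval, so a clean list with threshold payments attains equality. Applying the three lemmas to these scores gives the following result, with no regularity assumption.

\begin{cor}
Under continuous positive densities, profit is maximized by a feasible offer list that serves every class in rotation.
\end{cor}

\paragraph{Smooth priors} Replacing each $\phi_i$ by $\phi_i'$ changes the surplus of any mechanism by at most $\sum_i\int|\phi_i-\phi_i'|$. The strict comparisons in Theorem \ref{thm_patterns}(ii) and in Theorem \ref{thm_bits} below therefore also hold for some priors with smooth positive densities.

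\section{Extension: Dividing the Bits}\label{sec_bits}
Suppose that the seller may choose any $(k_i)$ with $\sum_i\log k_i\le nt$, where $t$ is an integer. With two bidders, equal division is optimal. Indeed, their offers alternate in every pattern, so if $k_1<2^t$ then bidder 2 needs at most $k_1+1\le 2^t$ messages. With three bidders the conclusion fails, even when they are identical.

\begin{thm}\label{thm_bits}
Let $n\ge3$, $t\ge2n-2$, $v_0=0$ and $R>0$. There is a common finitely supported distribution of values for which the optimal loss with $t$ bits per bidder exceeds $R$ times the optimal loss under some unequal division of at most $nt$ bits.
\end{thm}

\begin{proof}
See Appendix \ref{sec_proof_bits}.
\end{proof}

The distribution has atoms of very different sizes. Under equal division, at least three bidders must pool the same two adjacent atoms. The resulting mistakes cost far more than ignoring one bidder and learning the other values exactly.

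\section{Extension: Sequential Communication}\label{sec_seq}
\subsection{Setup}
A \emph{sequential mechanism with $B$ bits} is a binary tree of depth at most $B$. At each internal node a designated bidder publicly sends one bit, and each leaf specifies an outcome. As before, we optimize over mechanisms and strategies together.\footnote{Incentives again cost no welfare. Given a tree, take strategies that maximize welfare. At each leaf, pay each bidder the expected value that the other participants derive from the allocation, conditional on their messages. These strategies then form a Bayesian equilibrium. See \cite{fs} for payments of this kind.}

Let $B_{\rm seq}(n,\varepsilon)$ be the least $B$ such that, for every $v_0$ and all independent priors on $[0,1]$, some sequential mechanism with $B$ bits has loss at most $\varepsilon$. Define $B_{\rm sim}(n,\varepsilon)$ in the same way for simultaneous mechanisms with $\sum_i\log k_i\le B$.

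\subsection{Analysis}
\begin{thm}\label{thm_seq}
For all $n\ge2$ and $0<\varepsilon<2^{-22}$,
\begin{align*}
\frac12\log\frac1\varepsilon+\frac n2-16\ &\le\ B_{\rm seq}(n,\varepsilon)\ \le\ \frac12\log\frac1\varepsilon+35n+60,\\
\frac n2\log\frac1\varepsilon-10n\ &\le\ B_{\rm sim}(n,\varepsilon)\ \le\ \frac n2\log\frac1\varepsilon+2n.
\end{align*}
In particular, $B_{\rm sim}(n,\varepsilon)/B_{\rm seq}(n,\varepsilon)\to n$ as $\varepsilon\to0$.
\end{thm}

\begin{proof}
See Appendix \ref{sec_proof_seq}.
\end{proof}

The simultaneous bounds restate the $1/k^2$ rate of BNS in a form that is uniform in $n$ and allows any division of bits. The sequential bounds are the new part. We have not optimized the constants.

\paragraph{Proof sketch} In plain bisection every surviving bidder transmits every digit, which wastes at least half of the budget. In our protocol one bidder transmits a block of digits, and the others only confirm it or improve on it. Each improvement eliminates someone, so improvements cost $O(n)$ bits in total. Confirmations stop as soon as only two bidders remain. They are costly only when three or more bidders stay nearly tied for many rounds, and the probability of this event falls faster than the associated loss grows.

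For the lower bound, we use priors under which most values are zero. Many bidders must be questioned just to verify this, and those bits are unavailable for separating the two leaders.

\section{Conclusion}\label{sec_conclusion}
Two questions remain. Theorem \ref{thm_patterns} allows unrestricted priors, and we do not know which rotating patterns can be optimal when several classes of given sizes are prescribed. In the sequential model, we place the cost per bidder between $1/2$ and $35$ bits. Its exact value, and the exactly optimal protocol for three or more bidders, are open.

\appendix
\section{Omitted Proofs}\label{sec_proofs}
\subsection{Proofs of Section \ref{sec_analysis}}\label{sec_proof_baseline}
\subsubsection{Useful Lemmas}
\begin{proof}[Proof of Lemma \ref{lem_intervals}]
Fix a mechanism and the strategies of all bidders except $i$. If $i$ has score $s$ and sends message $b$, expected surplus is $\pi_bs+\rho_b$ for some constants $\pi_b$ and $\rho_b$. Let him send the maximizing message of lowest index. The scores at which a given message is sent form an intersection of half-lines. His new strategy therefore has at most $k_i$ cells, with clean lower endpoints, and surplus does not fall. Do this for each bidder in turn, and then replace the mechanism by the induced list.

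For each of the finitely many deterministic allocation rules, surplus is continuous in the endpoints of the cells. If empty cells are allowed, these endpoints range over a compact set, so a maximizer exists. Applying the first paragraph to it completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_sort}]
In $\sigma$, let $b_i$ be bidder $i$'s smallest cutoff that is at least $\tau$, with $b_i=1$ if there is none. Call $i$ \emph{exposed} if he has a cutoff below $\tau$, and let $a_i$ be the largest such cutoff. Label the exposed bidders $1,\dots,J$ in the order of their offers $a_i$, and label the others $J+1,\dots,m$.

Let $\mathcal F$ be the event that $u_i\le b_i$ for all $i$ and that the first exposed $j$ with $u_j>a_j$, if there is one, has $u_j\le\tau$. On $\mathcal F$ there is no winner above $\tau$. Such a winner $j$ would have won through offer $a_j$ after all earlier exposed bidders $i$ had refused $a_i$, contrary to the definition of $\mathcal F$.

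The probability of $\mathcal F$ can be computed by subtraction or directly:
\begin{align}
Q_J(a,b)&=\prod_{i\le m}b_i-\sum_{j\le J}(b_j-\tau)\prod_{i<j}a_i\prod_{i>j}b_i\label{eq_first}\\
&=\prod_{i\le J}a_i\prod_{i>J}b_i+D_J(a,b),\label{eq_second}
\end{align}
where
\[
D_J(a,b)=\sum_{j\le J}(\tau-a_j)\prod_{i<j}a_i\prod_{i>j}b_i .
\]
These identities hold for all $0\le a_i\le\tau\le b_i\le1$.

Let $y_1\ge\dots\ge y_L$ be the sorted cutoffs, put $y_\ell=1$ for $\ell\le0$, and let $p$ be the number of cutoffs that are at least $\tau$. The corresponding quantities for $\sigma'$ are
\[
J'=\min\{m,L-p\}\ge J,\qquad a_j'=y_{p+j},\qquad b_j'=y_{p+j-m}.
\]
In $\sigma'$, all offers with cutoffs at least $\tau$ come first, and the next $J'$ offers go to distinct bidders. Hence the probability of no winner above $\tau$ is exactly $Q_{J'}(a',b')$.

The $a_i$ occupy distinct positions in $(y_\ell)_{\ell>p}$, and the $b_i$ occupy distinct positions in $(y_\ell)_{\ell\le p}$. Consequently,
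\begin{equation}\label{eq_products}
\prod_{i\le j}a_i\le\prod_{i\le j}a_i'\quad(j\le J),\qquad
\prod_{i>j}b_i\ge\prod_{i>j}b_i'\quad(0\le j\le m).
\end{equation}
It follows that
\[
Q_J(a,b)\ge Q_J(a,b')\ge Q_J(a',b')\ge Q_{J'}(a',b').
\]
The first inequality uses \eqref{eq_second} and \eqref{eq_products}, the second uses \eqref{eq_first} and \eqref{eq_products}, and the third uses \eqref{eq_first}. This proves (i).

Under the hypothesis of (ii), $J'=J=L-p$ and $a'$ is a rearrangement of $a$. The part of $\mathcal F$ on which some exposed $j$ has $u_j>a_j$ has probability $D_J(a,b)$, and on it the winner's quantile is at most $\tau$. Under $\sigma'$, the probability of such a winner is exactly $D_J(a',b')$. By \eqref{eq_products}, $D_J(a,b)\ge D_J(a,b')$. Since $a$ and $a'$ have the same product, \eqref{eq_second} gives
\[
D_J(a,b')-D_J(a',b')=Q_J(a,b')-Q_J(a',b')\ge0 .\qedhere
\]
\end{proof}

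\begin{proof}[Proof of Lemma \ref{lem_outside}]
Let $\phi$ be the common score function and put $\psi=\phi-w$. Choose $u_*\in[0,1]$ such that $\psi\le0$ on $(0,u_*)$ and $\psi>0$ on $(u_*,1)$. Write $S$ for the surplus of a list under the score $\psi$. Let $\sigma$ be the list that the original partitions induce for this score, so that $S(\sigma)=\E(\max_iM_i-w)_+$. Let $\sigma'$ be its rotation.

Every cell whose lower endpoint is at least $u_*$ appears in $\sigma$. Any other cell that appears contains $u_*$ in its interior. Hence no bidder has two cutoffs below $u_*$. Now
\[
\psi(u)=\int_0^\infty\mathbf 1\{\psi(u)>s\}\,ds-\int_0^\infty\mathbf 1\{\psi(u)\le-s\}\,ds .
\]
Up to endpoints, the sets in the first integral have the form $(\tau,1)$, and those in the second have the form $(0,\tau)$ with $\tau\le u_*$. The two parts of Lemma \ref{lem_sort} give $S(\sigma')\ge S(\sigma)$.

The cutoffs $y_1\ge\dots\ge y_L$ of $\sigma'$ are drawn from the pool $(x_\ell)$ and include all its entries that are at least $u_*$. Thus, for each $\ell\le L$, either $y_\ell=x_\ell$ or $y_\ell<x_\ell<u_*$. Moreover, offer $\ell$ goes to the bidder who has the endpoint $x_\ell$ in the staggered partitions. Add $y_\ell$ as an endpoint of his partition. This splits only cells contained in $(0,u_*)$, on which $\psi\le0$, so it leaves every $(\widetilde M_i-w)_+$ unchanged. The allocation of $\sigma'$ is a function of the refined cells. Therefore $S(\sigma')\le\E(\max_i\widetilde M_i-w)_+$.
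\end{proof}

\subsubsection{Proof of Theorem \ref{thm_rotation}}
\begin{proof}
Start with the optimal partitions of Lemma \ref{lem_intervals}, and consider a class $C$ of $m$ bidders with $k$ messages each. Its pool has at most $mk$ entries, so staggering gives each member at most $k$ cells. The endpoints remain clean.

Let $Z$ be the maximum of $0$ and the $M_i$ with $i\notin C$. It is independent of the quantiles in $C$, and \eqref{eq_value} equals
\[
\E Z+\E\Big(\max_{i\in C}M_i-Z\Big)_+ .
\]
By Lemma \ref{lem_outside}, applied conditionally on $Z$, staggering $C$ preserves optimality. Stagger every class in turn.

Within a class, both endpoints of $(x_\ell,x_{\ell-m}]$ are nonincreasing in $\ell$, and hence so is the cell's mean. If ties are broken in the order of $\ell$, the induced list serves every class in rotation.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm_patterns}}
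\begin{proof}
(i) Take an optimal list and stop it at its first zero cutoff. Let $d$ be the recipient of that offer, or let $d=0$ if there is none. Merge consecutive offers to the same bidder, keeping the lowest cutoff. The resulting list follows a pattern, which is a subsequence of a maximal pattern. The maximal pattern reproduces the allocation if we give the added offers cutoff $1$ and, when necessary, give the position of $d$ cutoff $0$.

(ii) Let $(i_1,\dots,i_{L+1})$ be maximal, with $i_{L+1}=d$. Choose $1\ge a_1>\dots>a_{L+1}>0$. Bidder $i$'s value is uniform on the set consisting of all $a_\ell$ with $i_\ell=i$, together with $0$ if $i\ne d$. Put $v_0=a_{L+1}$ if $d=0$, and $v_0=0$ otherwise. Offering the price $a_\ell$ to $i_\ell$ has zero loss, so every optimal list is efficient almost surely.

Take an optimal list that follows some pattern. By Fubini's theorem, we can select one quantile for each possible value of each bidder so that the list is efficient at every combination of the selected quantiles. Let $u^\ell$ be the combination in which each bidder has his largest possible value not exceeding $a_\ell$. Then $u^1\ge\dots\ge u^{L+1}$ coordinatewise, and $i_\ell$ is the unique efficient recipient at $u^\ell$.

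Lowering quantiles cannot move the first accepted offer to an earlier position. Since consecutive $i_\ell$ differ, the deciding position strictly increases with $\ell$. Thus $(i_1,\dots,i_{L+1})$ is a subsequence of the list's pattern, and by maximality the two coincide.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm_complexity}}
We use Theorem 1 of \cite{asz}. Let $X_1,\dots,X_n$ be independent, where $X_i$ takes each of the values $0$, $m_i\in(0,1)$ and $1$ with positive probability. For an order $\pi$, let $V_\pi$ be the largest expected reward from observing the variables in that order and stopping once, without recall. Their theorem states that finding a $\pi$ that maximizes $V_\pi$ is NP-hard.

\begin{proof}
\emph{Hardness.} Take such an instance with $n\ge2$, and put $K=1/\min_i\Prb(X_i=0)$. We specify the scores of $n+1$ bidders. Adding $K$ to all of them, setting $v_0=K$ and rescaling then gives values in $[0,1]$.

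For $i\le n$, the \emph{base score} of bidder $i$ is $X_i$ with the value $0$ replaced by $-K$. Its mean is negative. The base score of bidder $n+1$ is $-K$. There are also $H=n(k-2)+1$ \emph{top scores}
\[
\gamma_h=1+(H-h+1)\Gamma,\qquad h=1,\dots,H.
\]
The first $H-1$ are dealt to bidders $1,\dots,n$ in rotation, and the last goes to bidder $n+1$. A bidder draws each of his top scores with probability $1/k$ and otherwise draws his base score. Set $\Gamma=2/p$, where $p$ is the smallest positive probability of a profile of scores. The construction has polynomial size.

Let $\mathcal E$ be the event that nobody draws a top score. Consider the list that offers the top scores in decreasing order and then runs an optimal threshold stopping rule for an optimal order, never accepting $X_i=0$. It is feasible, it is efficient outside $\mathcal E$, and its surplus conditional on $\mathcal E$ is $\max_\pi V_\pi$.

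Now take any optimal clean list. A misallocation outside $\mathcal E$ costs at least $p\Gamma=2$, whereas $\mathcal E$ contributes at most $1$. The list is therefore efficient outside $\mathcal E$, and its surplus conditional on $\mathcal E$ is at least $\max_\pi V_\pi$.

Suppose that bidder $i\le n$ owns $\gamma_h$, that the owner of $\gamma_{h+1}$ draws it, and that all remaining bidders draw base scores. Bidder $i$ must win with $\gamma_h$ and lose with his next lower score. He thus has a cutoff just below each of his $k-2$ top scores. These offers are refused on $\mathcal E$, and he has at most one other positive cutoff. Let $\pi$ be the order of these other offers, with any missing bidders appended.

Condition on $\mathcal E$. If a bidder wins through a zero cutoff, his conditional mean is negative, because his earlier refusals can only lower it. Deleting all such offers from the first one onward, together with the offers that follow it, therefore does not reduce surplus. Neither does replacing every score $-K$ by $0$ and then deleting the offers to bidder $n+1$. What remains is a stopping rule for the order $\pi$. Hence the conditional surplus is at most $V_\pi$, and $\pi$ is an optimal order.

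\emph{Fixed $n$.} By Lemma \ref{lem_intervals}, it suffices to consider clean lists in which each bidder's cutoffs decrease. Let $c_i$ be the last cutoff that bidder $i$ has refused, initially $1$. Let $r_i$ be the number of positive cutoffs he has left. Put
\[
g_i(c,x)=\prod_{j\ne i}c_j\int_x^{c_i}\phi_i(u)\,du .
\]
The largest unconditional contribution of the remaining offers satisfies
\[
W(c,r)=\max\Big\{0,\ \max_ig_i(c,0),\ \max_{i,x}\big[g_i(c,x)+W\big((x,c_{-i}),(r_i-1,r_{-i})\big)\big]\Big\},
\]
where the last maximum runs over $r_i\ge1$ and clean $x\in(0,c_i)$. If each support has at most $s$ points, we may assume $k_i\le s$. There are then at most $s^{2n}$ states.
\end{proof}

\subsection{Proof of Section \ref{sec_bits}}\label{sec_proof_bits}
\begin{proof}[Proof of Theorem \ref{thm_bits}]
Put $k=2^t$ and $s=4k$, and fix $\theta\in(0,1/2]$. Define $\tau_s=1$, $\tau_r=\theta\tau_{r+1}^2$ for $1\le r<s$, and $\tau_0=0$. Then $\tau_{r-1}\le\tau_r/2$ for all $r\ge1$. Let the possible values be $0=a_1<\dots<a_s=1$, with
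\[
\Prb(v_i\le a_r)=\tau_r,\qquad a_{r+1}-a_r=c\,\tau_r^{1-n},
\]
where $c>0$ is a normalizing constant.

Give no bits to bidder $n$ and $t+2$ bits to each of the others. This uses $(n-1)(t+2)\le nt$ bits. The first $n-1$ bidders can report their values exactly, and allocating to the best of them loses
\[
\sum_{r<s}(a_{r+1}-a_r)\,\tau_r^{n-1}(1-\tau_r)\le4kc .
\]

Under equal division, take an optimal clean list. Its positive cutoffs lie in $\{\tau_1,\dots,\tau_{s-1}\}$, and there are at most $n(k-1)<(n-2)(s-1)$ of them. Some $\tau_r$ with $1\le r<s$ is therefore a cutoff for at most $n-3$ bidders. Choose three bidders for whom it is not. When their quantiles lie in $(\tau_{r-1},\tau_{r+1}]$ and all other quantiles lie in $(\tau_{r-1},\tau_r]$, the recipient of the item is constant.

Two of the three are not that recipient. Consider the event that these two have value $a_{r+1}$ and all other bidders have value $a_r$. Its contribution to the loss is at least
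\[
c\,\tau_r^{1-n}\Big(\frac{\tau_{r+1}}2\Big)^2\Big(\frac{\tau_r}2\Big)^{n-2}=\frac{c}{2^n\theta}.
\]
This exceeds $4kcR$ when $\theta$ is small.
\end{proof}

\subsection{Proofs of Section \ref{sec_seq}}\label{sec_proof_seq}
For the upper bounds, treat the seller as participant $0$ and put $N=n+1$. Let $\bar F$ be the average of the $N$ value distributions, and let $q$ be its quantile function. With independent uniform variables $\xi_i$, define
\[
z_i=\bar F(v_i-)+\xi_i\big(\bar F(v_i)-\bar F(v_i-)\big).
\]
The $z_i$ are independent, and the average of their laws is uniform, so each law is atomless. Moreover, $v_i=q(z_i)$ almost surely. Let $G$ be the distribution function of $\max_iz_i$, which is continuous.

\subsubsection{Sequential Upper Bound}
Choose $1=t_0>t_1>\cdots$ with $G(t_\ell)=2^{-\ell}$, and call $(t_{\ell+1},t_\ell]$ \emph{level $\ell$}. Let $\Lambda$ be the level of $\max_iz_i$, which is finite almost surely.

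\paragraph{Step 1: Locating the level} For $h=1,2,\dots$, ask every participant whether $z_i>t_{4Nh}$, and stop after the first pass in which someone says yes. This takes $Nh\le\Lambda/4+N$ bits.

Next set a counter $\ell=4Nh-1$ and visit the participants in turn. Ask the current participant whether $z_i>t_\ell$. After a yes, lower $\ell$ by one and ask again; after a no, move on. There are $N$ negative answers and fewer than $4N$ positive ones, and the counter ends at $\Lambda$.

Finally, ask each participant whether he lies in level $\Lambda$. Step 1 uses at most $\Lambda/4+7N$ bits in all.

\paragraph{Step 2: Digits} Fix $\ell$, and write $\Prb_\ell$ and $\E_\ell$ for conditioning on $\{\max_iz_i\le t_\ell\}$. This event has probability $2^{-\ell}$, and the $z_i$ remain independent under $\Prb_\ell$. Let $p_i=\Prb_\ell(z_i>t_{\ell+1})$. Since $\prod_i(1-p_i)=1/2$, we have $\sum_ip_i\le\ln2<1$. For $z$ in level $\ell$, define
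\[
s(z)=\frac12\Big(q(z)+\sum_i\Prb_\ell(t_{\ell+1}<z_i\le z)\Big)\in[0,1).
\]
Say that $i$ \emph{lies in} an interval $I$ if $z_i$ is in level $\ell$ and $s(z_i)\in I$. Both summands of $s$ are nondecreasing, and the second is continuous. Hence the values of two participants who lie in $I$ differ by at most $2|I|$, and
\begin{equation}\label{eq_density}
\sum_i\Prb_\ell(i\text{ lies in }I)\le2|I| .
\end{equation}

Divide the binary expansion of $s(z_i)$ into blocks of $20$ digits. For $j\ge0$, let $A_j$ be the set of participants in level $\ell$ whose first $j$ blocks are lexicographically largest. Put
\[
r_j=|A_j|,\qquad Y_j=\sum_{h=1}^j(r_h-2)_+ .
\]
The sets $A_j$ are nested. If $\Lambda=\ell$, all of them contain the participant with the largest $z_i$.

\paragraph{Step 3: The protocol} Suppose that $\Lambda=\ell$, so that Step 1 has revealed $A_0$. Once $A_{j-1}$ is known, proceed as follows.
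\begin{itemize}
\item If $r_{j-1}=1$, its member wins.
\item If $r_{j-1}=2$, one member announces further digits until a single bit of the budget is left. The other uses that bit to say whether his own prefix of the same length is larger. He wins if it is, and otherwise the first member wins.
\item If $r_{j-1}\ge3$, play \emph{round $j$}. One member announces his $j$th block. Each other member in turn says whether his block exceeds the last one announced, and announces it if it does. All members then say whether their blocks equal the last one announced. This reveals $A_j$.
\end{itemize}
If the budget runs out, give the item to a member of the last set revealed, or to anyone if no set has been revealed.

Each announcement after the first eliminates the previous announcer. Round $j$ therefore costs at most $20+2r_{j-1}+20(r_{j-1}-r_j)$ bits. Since $r\le3(r-2)$ for $r\ge3$, Step 1 and the first $j$ rounds together cost at most
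\begin{equation}\label{eq_cost}
\ell/4+29N+20j+6Y_j .
\end{equation}

Put $B'=B-\ell/4-29N-1$, and assume for now that $B'\ge0$. Let $D$ be the largest $d\ge0$ with $20d+6Y_d\le B'$. We claim that the winner belongs to $A_D$. If $r_j\ge3$ for all $j<D$, then by \eqref{eq_cost} the set $A_D$ is revealed within the budget. Otherwise, let $j<D$ be the first index with $r_j\le2$. When $A_j$ is revealed, at least $20(D-j)+1$ bits remain, which is enough to compare the first $D$ blocks. This proves the claim.

The realized loss is thus at most $2^{1-20D}\mathbf 1\{r_D\ge2\}$. The maximality of $D$ and the bound $Y_{D+1}\le Y_D+N$ also give
\begin{equation}\label{eq_overhead}
6Y_D\ge B''-20D,\qquad\text{where }B''=B'-6N-20 .
\end{equation}

\paragraph{Step 4: The loss} We first show that, for every fixed $d\ge0$,
\begin{equation}\label{eq_moment}
\E_\ell\big[\mathbf 1\{r_d\ge2\}\,2^{18Y_d}\big]\le4\cdot2^{-20d}.
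\end{equation}
If $r_d\ge2$, two members of $A_d$ lie in a common dyadic interval $I$ of length $2^{-20d}$. Let $I_j\supset I$ be the dyadic interval of length $2^{-20j}$. For $j\le d$, exactly $r_j-2$ other participants lie in $I_j$.

Now fix $I$ and a pair of participants. For each other participant $i$, let $T_i$ count the indices $1\le j\le d$ for which $i$ lies in $I_j$. By independence and \eqref{eq_density},
\[
\E_\ell\,2^{18\sum_iT_i}
\le\prod_i\Big(1+\sum_{j=1}^d2^{18j}\,\Prb_\ell(i\text{ lies in }I_j)\Big)
\le\exp\Big(2\sum_{j\ge1}4^{-j}\Big)<2 .
\]
The $T_i$ are independent of the pair. Again by \eqref{eq_density}, the probabilities that both members of the pair lie in $I$ sum, over all pairs and all $I$, to at most $2^{20d}(2\cdot2^{-20d})^2/2=2\cdot2^{-20d}$. This proves \eqref{eq_moment}.

Summing over the possible values of $D$, and using \eqref{eq_overhead}, \eqref{eq_moment} and Markov's inequality, we obtain
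\begin{align*}
\E_\ell\big[\text{loss}\cdot\mathbf 1\{\Lambda=\ell\}\big]
&\le8\sum_{d\ge0}2^{-40d-3(B''-20d)_+}\\
&\le8\cdot4^{-B''}\sum_{d\ge0}2^{-|B''-20d|}\le17\cdot4^{-B''}.
\end{align*}
The final bound also holds if $B'<0$, because the loss never exceeds one. Since $B''=B-\ell/4-35N-21$, the expected loss is at most
\[
17\cdot4^{-B+35N+21}\sum_{\ell\ge0}2^{-\ell/2}\le4^{-B+35n+59}.
\]
Taking $B=\lceil\frac12\log(1/\varepsilon)\rceil+35n+59$ gives the upper bound on $B_{\rm seq}$.\qed

\subsubsection{Simultaneous Upper Bound}
Choose $0=c_0<\dots<c_k=1$ with $G(c_h)=(h/k)^2$. Each participant reports the interval $(c_{h-1},c_h]$ that contains $z_i$, and the item goes to someone in the highest occupied interval. The seller's report requires no communication.

Let $P_h$ be the probability that interval $h$ is the highest occupied one and has at least two occupants. Clearly $P_1\le1/k^2$. For $h\ge2$, condition on $\max_iz_i\le c_h$ and put $x=(h-1)/h$. The number of occupants is a sum of independent Bernoulli variables that vanishes with probability $x^2$. It is therefore stochastically dominated by a Poisson variable with mean $-2\ln x$. Using $\ln x\le x-1$,
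\[
P_h\le\frac{h^2}{k^2}\big(1-x^2+2x^2\ln x\big)\le\frac{h^2}{k^2}(1-x)^2(1+2x)\le\frac3{k^2}.
\]
The ranges of $q$ on the $k$ intervals have total length at most one, so the loss is at most $3/k^2$. Taking $\log k=\lceil\frac12\log(3/\varepsilon)\rceil$ gives the upper bound on $B_{\rm sim}$.\qed

\subsubsection{Lower Bounds}
A \emph{rectangle} is a product of two measurable sets.

\begin{lem}\label{lem_rectangles}
Let $K\ge1$ be an integer. Suppose that $[1/4,1/2]^2$ is partitioned into a set of area $\eta$ and at most $K$ rectangles. Let $f\ge0$ be a function on this square such that, on each rectangle, either $f(x,y)\ge(y-x)_+$ throughout or $f(x,y)\ge(x-y)_+$ throughout. Then $\eta+\int f\ge2^{-13}K^{-2}$.
\end{lem}

\begin{proof}
Cut $[1/4,1/2]$ into consecutive intervals $I_1,\dots,I_{6K}$ of length $\delta=1/(24K)$. The squares $I_b\times I_b$ have total area $\delta/4$.

Consider a rectangle $S\times T$ on which $f\ge(y-x)_+$; the other case is symmetric. Put $s_b=|S\cap I_b|$ and $t_b=|T\cap I_b|$. The indices $b$ with $\sum_{a\le b-2}s_a<\delta$ form an initial segment, on which $\sum s_b\le3\delta$. For every other index, $s_b\le\delta\le\sum_{a\le b-2}s_a$. Since $y-x\ge\delta$ on $I_a\times I_b$ when $a\le b-2$,
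\[
\sum_bs_bt_b\le3\delta^2+\sum_{a\le b-2}s_at_b\le3\delta^2+\frac1\delta\int_{S\times T}f .
\]
Summing over the rectangles gives $\delta/4\le\eta+\delta/8+\delta^{-1}\int f$. Hence $\eta+\int f\ge\delta^2/8\ge2^{-13}K^{-2}$.
\end{proof}

Let $v_0=0$. Independently across bidders, let $v_i$ be $0$ with probability $1-1/n$ and uniform on $[0,1]$ otherwise. By fixing all random coins, we may assume that the mechanism is deterministic and that strategies are functions of values.

For a pair $\{i,j\}$, let $f_{ij}(x,y)$ be the realized loss when $(v_i,v_j)=(x,y)\in[1/4,1/2]^2$ and all other values are zero. It is at least $(x-y)_+$ if $j$ wins, and at least $(y-x)_+$ otherwise. These profiles are disjoint for different pairs. Since $(1-1/n)^{n-2}\ge1/e$, they contribute at least $(en^2)^{-1}\int f_{ij}$ to the expected loss.

\paragraph{Simultaneous mechanisms} Suppose that $k_i\le k_j$. For each message of $i$, split the values of $j$ according to whether $j$ wins. This partitions the square into at most $2k_i$ rectangles, so Lemma \ref{lem_rectangles} gives $\int f_{ij}\ge2^{-15}/(k_ik_j)$. By the inequality of arithmetic and geometric means, the average of $1/(k_ik_j)$ over pairs is at least $(\prod_ik_i)^{-2/n}\ge4^{-B/n}$. There are at least $n^2/4$ pairs, so the loss is at least $2^{-19}4^{-B/n}$. This gives the lower bound on $B_{\rm sim}$.

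\paragraph{Sequential mechanisms} Fix $\{i,j\}$ and set all other values to zero. The points of the square that lead to a given leaf form a rectangle. Call the leaf \emph{thorough} if at least $n/2-4$ of the other bidders speak on the path to it.

The answers of the other bidders are determined by the history. After their nodes are contracted, we have a binary tree in which every thorough leaf has depth at most $B-n/2+4$. There are thus at most $K=\lceil2^{B-n/2+4}\rceil$ thorough leaves. If $\eta_{ij}$ is the area that leads to the remaining leaves, Lemma \ref{lem_rectangles} gives
\[
\eta_{ij}+\int f_{ij}\ge2^{-13}K^{-2}.
\]

At a leaf that is not thorough, at least $n/2$ of the other bidders neither speak nor win. Raising the value of one such bidder above $3/4$ leaves the outcome unchanged and causes a loss of at least $1/4$. The resulting profiles have exactly three positive values, of which the two smallest belong to $i$ and $j$. They are therefore disjoint across pairs, and disjoint from the profiles counted above. For the pair $\{i,j\}$ they contribute at least
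\[
\frac n2\cdot\frac1{en^3}\cdot\frac{\eta_{ij}}4\cdot\frac14=\frac{\eta_{ij}}{32en^2}.
\]
Summing over pairs, the expected loss is at least
\[
\frac1{32en^2}\sum_{\{i,j\}}\Big(\eta_{ij}+\int f_{ij}\Big)\ge2^{-22}K^{-2}.
\]
If the loss is at most $\varepsilon<2^{-22}$, then $K\ge2$, and so $K\le2^{B-n/2+5}$. It follows that $B\ge\frac12\log(1/\varepsilon)+n/2-16$. This completes the proof of Theorem \ref{thm_seq}.\qed

\end{document}
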